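\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[centertableaux]{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf N}
\newcommand{\CC}{\mathbf C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Complete branching for Specht modules via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
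Liu characterized the diagrams whose Specht modules branch completely by a condition on their maximal rectangles, and showed that these modules are presented by generalized Garnir relations. We give a short proof of both statements. It rests on reading the generalized Garnir relations as lower bounds on the orders of vanishing of a multilinear form, and it requires no straightening.
\end{abstract}

\maketitle

\section{Introduction}

When an irreducible representation $S^\lambda$ of the symmetric group $\Sym_n$ is restricted to $\Sym_{n-1}$, it splits into one summand for each corner box of the Young diagram of $\lambda$, namely the irreducible representation indexed by the shape left when that box is deleted. (See \cite{Fulton, James}.) The construction of $S^\lambda$ by Young symmetrizers makes sense for any finite set of boxes $D$, and one may ask whether the resulting \emph{Specht module} $S^D$ obeys a rule of the same kind,
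\[\Res^{\Sym_n}_{\Sym_{n-1}} S^D \cong \bigoplus_{b \in B} S^{D \setminus \{b\}}, \tag{$*$}\label{eq-branch}\]
with some subset $B \subset D$ in place of the corners.

Such rules were found for permutation diagrams by Kra\'skiewicz \cite{Kraskiewicz}, for northwest diagrams by Reiner and Shimozono \cite{ReinerShimozono}, and for forest diagrams by Liu \cite{LiuForest}. Liu \cite{Liu} then derived all of them from one theorem. It concerns diagrams that \emph{branch completely}, meaning that \eqref{eq-branch} holds for a suitably triangular set $B$ and can be iterated down to the empty diagram. The theorem says that this happens exactly when, at every stage, each maximal rectangle contains exactly one box of $B$. It also says that $S^D$ is then presented by a family of multi-column \emph{generalized Garnir relations}. The proof in \cite{Liu}, which is the only one we know of, lifts each such relation from $D \setminus \{b\}$ to $D$ and rewrites the result by passing a box along a chain of columns. The necessity of the condition is proved separately, by means of injections and surjections between Specht modules of different shapes.

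The purpose of this paper is to give a simpler proof of the whole theorem (Theorem~\ref{thm-main} below). We replace $S^D$ by its twisted dual $P^D$, a space of multilinear forms spanned by products of determinants. The main observation is that all the generalized Garnir relations on a set of columns $J$ amount to one inequality: a form must vanish along a certain linear subspace to order at least the number of rows that meet every column of $J$. Let $Q^D \supseteq P^D$ be the space cut out by these inequalities. Evaluating the last argument of a form at a basis vector gives a lower bound for $\dim P^D$ and an upper bound for $\dim Q^D$, and the two bounds agree by induction. The same orders of vanishing detect any maximal rectangle that $B$ misses.

Modeling Specht and Schur modules by multilinear functions and minors is standard; see \cite[Chapter~8]{Fulton} and, for general diagrams, Magyar \cite{Magyar}. Orders of vanishing of products of minors were studied by De Concini, Eisenbud, and Procesi \cite{DEP}. Specht modules are described by linear equations in James's kernel intersection theorem \cite{James} and, for skew shapes, by the coGarnir equations of \cite[\S5.23]{Grinberg}. We also keep several ideas from \cite{Liu}, which are identified in \S\ref{sec-previous}. No result of these works is assumed: we use only linear algebra and complete reducibility.

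The definitions are collected in \S2. In \S3 we introduce $P^D$ and $Q^D$ and translate the generalized Garnir relations into vanishing conditions. The theorem is proved in \S4, and \S5 contains remarks on other fields and on an open question.

\section{Preliminaries}

The notions in this section are those of \cite{Liu}. We write $[n] = \{1, \dots, n\}$.

\subsection{Specht modules}

A \emph{diagram} is a finite set $D \subset \NN \times \NN$, whose element $(i,j)$ is called the box in row $i$ and column $j$. Throughout, $n = |D|$, and $N$ is a fixed integer such that all diagrams under discussion lie in columns $1, \dots, N$. We identify row $i$ with the set $D_i = \{j \mid (i,j) \in D\}$. For nonempty $J \subset [N]$, let
\[c_D(J) = |\{i \mid J \subset D_i\}|,\]
and let $c_j = c_D(\{j\})$ be the length of column $j$.

By a \emph{tableau} of shape $D$ we always mean a bijective labeling $T \colon D \to [n]$. After fixing one tableau, we may regard both tableaux and permutations of the boxes as elements of $\Sym_n$, so that left multiplication permutes labels and right multiplication permutes boxes. Let $R_D$ and $C_D$ be the groups of permutations that keep every box in its row and in its column, respectively, and put
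\[R(D) = \sum_{\rho \in R_D} \rho, \qquad \ov C(D) = \sum_{\sigma \in C_D} \sgn(\sigma)\, \sigma.\]
The \emph{Specht module} $S^D = \CC[\Sym_n] \ov C(D) R(D)$ is spanned by the elements $e_T = T \ov C(D) R(D)$. Its space of \emph{relations} is the kernel $K^D \subset \CC[\Sym_n]$ of the map $T \mapsto e_T$.

\subsection{Branching}

\begin{defn}
A subset $B \subset D$ is a \emph{special transversal} if it can be listed as $b_1 = (i_1,j_1), \dots, b_k = (i_k,j_k)$ in such a way that $(i_p, j_q) \notin D$ whenever $p<q$. A \emph{branching set} is a special transversal for which \eqref{eq-branch} holds.

The empty diagram \emph{branches completely} by convention. A nonempty diagram $D$ \emph{branches completely with respect to $B$} if $B$ is a branching set and every $D \setminus \{b\}$ with $b \in B$ branches completely; it \emph{branches completely} if there is such a $B$.
\end{defn}

\begin{defn}
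A \emph{rectangle} of $D$ is a subset of $D$ of the form $I \times J$. A set $B \subset D$ is an \emph{exact hitting set} if each inclusion-maximal rectangle contains exactly one box of $B$.
\end{defn}

A rectangle containing $b_p$ and $b_q$ also contains $(i_p, j_q)$. Hence a special transversal has at most one box in any rectangle, and it is an exact hitting set as soon as it meets every maximal rectangle.

\subsection{Garnir relations}

The \emph{one-column elements} of $\CC[\Sym_n]$ are $T\sigma - \sgn(\sigma) T$, where $T$ is a tableau and $\sigma \in C_D$.

\begin{defn}
Let $j_1, \dots, j_{m+1}$ be distinct columns, $m \geq 1$, and let $J$ be the set they form. Let $A = (A_1, \dots, A_m)$ be disjoint sets of boxes of $D$, with $A_i$ contained in columns $j_i$ and $j_{i+1}$, such that
\begin{equation} \label{eq-garnir}
\sum_{j \in J} c_j - \sum_{i=1}^m |A_i| < c_D(J).
\end{equation}
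Let $\Stab_A$ be the product of the symmetric groups on $A_1, \dots, A_m$. For any tableau $T$, we call
\[g_{T,A} = \sum_{\pi \in \Stab_A} \sgn(\pi)\, T\pi\]
a \emph{generalized Garnir element}.
\end{defn}

Let $G^D$ be the span of the one-column elements and the generalized Garnir elements. It is a left ideal of $\CC[\Sym_n]$. We will see in Proposition~\ref{prop-garnir} that $G^D \subset K^D$. To say that the one-column and generalized Garnir relations \emph{generate all relations} in $S^D$ is to say that $G^D = K^D$.

\section{Multilinear forms}

In this section, we describe the orthogonal complements of $K^D$ and $G^D$ as spaces of multilinear forms. Orthogonality refers to the bilinear form $\langle\,,\rangle$ on $\CC[\Sym_n]$ for which the tableaux are orthonormal.

\subsection{Products of determinants}

Let $E = \CC^N$, with standard basis $\eps_1, \dots, \eps_N$. For a tableau $T$, let $w(T) \in E^n$ be the sequence whose $a$th entry is $\eps_j$ when the label $a$ lies in column $j$. The $w(T)$ are precisely the sequences of standard basis vectors in which each $\eps_j$ occurs $c_j$ times. Let $M^D$ be the space of $n$-linear forms $f \colon E^n \to \CC$ that vanish on all other sequences of standard basis vectors. The group $\Sym_n$ acts on $M^D$ by $(\pi f)(v_1, \dots, v_n) = f(v_{\pi(1)}, \dots, v_{\pi(n)})$.

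View $v_1, \dots, v_n \in E$ as the rows of an $n \times N$ matrix $V = (v_{a,j})$. Write $V_{L,X}$ for the submatrix with rows $L$ and columns $X$, and $[L|X]$ for its determinant when it is square. If $L_i$ is the set of labels in row $i$ of $T$, define
\[\Delta_T = \sum_{\rho \in R_D} \sgn(\rho) \prod_{(i,j) \in D} v_{T\rho(i,j),\, j} = \pm \prod_i [L_i | D_i].\]
Then $\Delta_T \in M^D$ and $\pi \Delta_T = \Delta_{\pi T}$. Let $P^D$ be the span of the $\Delta_T$.

\begin{prop} \label{prop-dual}
The map
\[f \mapsto \widehat f = \sum_T \sgn(T) f(w(T))\, T\]
is a linear isomorphism from $M^D$ onto the orthogonal complement of the one-column elements, and it carries $P^D$ onto $(K^D)^\perp$. Moreover, $P^D \cong (S^D)^* \otimes \sgn$.
\end{prop}
\begin{proof}
We have $w(T) = w(U)$ if and only if $T \in UC_D$. A form in $M^D$ is therefore the same as a function on tableaux that is constant on these cosets, which gives the first claim.

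The product indexed by $\rho$ in $\Delta_U$ takes the value $1$ at $w(T)$ if $T \in U\rho C_D$, and $0$ otherwise. Hence
\[\widehat{\Delta}_U = \sgn(U)\, U R(D) \ov C(D).\]
Right multiplication by $R(D) \ov C(D)$ is adjoint to right multiplication by $\ov C(D) R(D)$, so its image is $(K^D)^\perp$. This proves the second claim. Finally, $(K^D)^\perp \cong (\CC[\Sym_n]/K^D)^* \cong (S^D)^*$, and the displayed formula shows that $\widehat{\pi f} = \sgn(\pi)\, \pi \widehat f$ for $f \in P^D$.
\end{proof}

Dualizing and twisting by $\sgn$ commute with restriction and direct sums. Thus \eqref{eq-branch} is equivalent to the same statement with $P$ in place of $S$.

We will need one inclusion between these spaces. It is due to James and Peel \cite{JamesPeel}, and in our setting it is a determinantal identity of Sylvester's type (compare \cite[\S8.1]{Fulton}).

\begin{prop} \label{prop-union}
If $D'$ is obtained from $D$ by replacing two rows $X$ and $Y$ with $X \cup Y$ and $X \cap Y$, then $P^{D'} \subset P^D$.
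\end{prop}
\begin{proof}
Let $L$ and $L'$ be the sets of labels in the two new rows of a tableau $T$ of shape $D'$, and consider the square matrix
\[\begin{pmatrix} V_{L,X} & V_{L,Y} \\ 0 & V_{L',Y} \end{pmatrix}.\]
For each $j \in X \cap Y$, subtract the left copy of column $j$ from the right copy. Up to the order of its columns, the result is block triangular, so the determinant is $\pm [L | X \cup Y]\, [L' | X \cap Y]$. On the other hand, Laplace expansion along the first $|X|$ columns writes it as a signed sum of products $[L'' | X]\, [(L \cup L') \setminus L'' | Y]$. Multiplying by the minors of the remaining rows of $T$ gives $\Delta_T \in P^D$.
\end{proof}

\subsection{Orders of vanishing}

For nonempty $J \subset [N]$, let $H_J \subset E$ be the hyperplane on which the coordinates indexed by $J$ sum to zero.

\begin{defn}
The \emph{$J$-order} $\ord_J f$ of a multilinear form $f$ is the least possible number of entries outside $H_J$ in a sequence $v$ with $f(v) \neq 0$; we set $\ord_J 0 = \infty$. Let
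\[Q^D = \{f \in M^D \mid \ord_J f \geq c_D(J) \text{ for all nonempty } J \subset [N]\}.\]
\end{defn}

The condition $\ord_J f \geq c$ says that $f$ vanishes on all sequences with fewer than $c$ entries outside $H_J$, so $Q^D$ is a linear subspace. (Geometrically, $\ord_J f$ is the order of vanishing of the polynomial $f$ along $H_J^n$.)

List $J$ as $j_1, \dots, j_{m+1}$. The vectors
\[\delta_i = \eps_{j_i} - \eps_{j_{i+1}} \quad (1 \leq i \leq m), \qquad \eps_j \quad (j \notin J)\]
form a basis of $H_J$, and together with $\eps_{j_1}$ they form a basis of $E$. By multilinearity, the minimum defining $\ord_J f$ for $f \neq 0$ is attained at a sequence of vectors from this basis of $E$. We call such a sequence a \emph{$J$-witness} for $f$.

\begin{prop} \label{prop-order}
For every tableau $T$ of shape $D$, we have $\ord_J \Delta_T = c_D(J)$. In particular, $P^D \subset Q^D$.
\end{prop}
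\begin{proof}
The factors of $\Delta_T$ involve disjoint sets of arguments, so their orders add. It suffices to show that $[L|X]$ has order $1$ if $J \subset X$ and order $0$ otherwise. Choose $q \in J$, outside $X$ if possible. For $j \in X$, take the vector $\eps_j - \eps_q$ if $j \in J \setminus \{q\}$, and $\eps_j$ otherwise. The minor equals $\pm 1$ on these vectors. They all lie in $H_J$ except for $\eps_q$, which occurs only when $J \subset X$. Conversely, if $J \subset X$ and all the arguments lie in $H_J$, then the columns of $V_{L,X}$ indexed by $J$ sum to zero, and the minor vanishes.
\end{proof}

For $f \in M^D$ with $n \geq 1$, define
\[(\partial_j f)(v_1, \dots, v_{n-1}) = f(v_1, \dots, v_{n-1}, \eps_j).\]
This form lies in $M^{D \setminus \{x\}}$ for any box $x$ in column $j$, and it is zero if that column is empty. Fixing one argument can lower an order by at most one. Part (c) below gives a condition under which the loss is avoided, and it is the key step in the proof of the theorem.

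\begin{prop} \label{prop-partial}
Let $f \in M^D$, let $J \subset [N]$ be nonempty, and let $j, q \in [N]$.
\begin{enumerate}[(a)]
\item We have $\ord_J \partial_j f \geq \ord_J f - 1$. If $j \notin J$, then $\ord_J \partial_j f \geq \ord_J f$.
\item We have $\ord_J f \geq \ord_{J \cup \{q\}} f$.
\item If $j \in J$ and $\partial_q f = 0$, then $\ord_J \partial_j f \geq \ord_{J \cup \{q\}} f$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is immediate, since $\eps_j \in H_J$ for $j \notin J$.

For (b), we may assume $f \neq 0$ and $q \notin J$. Let $v$ be a $J$-witness. Any entry of $v$ with nonzero $q$th coordinate equals $\eps_q$, and since $f \in M^D$, there are exactly $c_q$ such entries. Replace each of them by $\eps_q - \eps_{j_1}$. This does not change the value of $f$, because each new term in the expansion has fewer than $c_q$ entries with nonzero $q$th coordinate. The entries now outside $H_{J \cup \{q\}}$ are just those equal to $\eps_{j_1}$, and there are $\ord_J f$ of them.

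For (c), the hypothesis gives
\[(\partial_j f)(v_1, \dots, v_{n-1}) = f(v_1, \dots, v_{n-1}, \eps_j - \eps_q),\]
and $\eps_j - \eps_q \in H_{J \cup \{q\}}$. Hence $\ord_{J \cup \{q\}} \partial_j f \geq \ord_{J \cup \{q\}} f$. Now apply (b) to $\partial_j f$.
\end{proof}

\subsection{Generalized Garnir relations}

The inequalities defining $Q^D$ are the generalized Garnir relations in dual form.

\begin{prop} \label{prop-garnir}
The map $f \mapsto \widehat f$ carries $Q^D$ onto $(G^D)^\perp$. Consequently $G^D \subset K^D$, with equality if and only if $P^D = Q^D$.
\end{prop}
\begin{proof}
The second statement follows from the first by Propositions~\ref{prop-dual} and \ref{prop-order}. For the first, by Proposition~\ref{prop-dual} we must show that $f \in M^D$ lies in $Q^D$ if and only if $\widehat f$ is orthogonal to every generalized Garnir element.

Take $J$, $A$, and $T$ as in the definition of $g_{T,A}$, without yet imposing \eqref{eq-garnir}. Form $w(T,A)$ from $w(T)$ by replacing the $a$th entry with $\delta_i$ whenever $a \in T(A_i)$. The number of entries of $w(T,A)$ outside $H_J$ is the left side of \eqref{eq-garnir}. We claim that
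\begin{equation} \label{eq-pairing}
\langle \widehat f, g_{T,A} \rangle = \sgn(T) \sum_{\pi \in \Stab_A} f(w(T\pi)) = \pm |\Stab_A \cap C_D| \cdot f(w(T,A)).
\end{equation}
The first equality is the definition of $\widehat f$. For the second, expand $f(w(T,A))$ by choosing $\eps_{j_i}$ or $-\eps_{j_{i+1}}$ at each position in $T(A_i)$. A term vanishes unless each $\eps_j$ occurs $c_j$ times, as it does in $w(T)$. Applied to $j = j_1, \dots, j_m$ in turn, this forces $\eps_{j_i}$ to be chosen in $T(A_i)$ exactly as many times as $A_i$ has boxes in column $j_i$. So the surviving terms all carry the same sign, and they are the values of $f$ at the distinct sequences $w(T\pi)$, $\pi \in \Stab_A$. Each of these sequences comes from $|\Stab_A \cap C_D|$ elements $\pi$, which proves \eqref{eq-pairing}.

If $f \in Q^D$ and \eqref{eq-garnir} holds, then $f(w(T,A)) = 0$, so $\widehat f$ is orthogonal to $g_{T,A}$.

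Conversely, suppose $\ord_J f < c_D(J)$ for some $J$. Then $|J| \geq 2$, since a $\{j\}$-witness has the form $w(T)$ and so has $c_j$ entries outside $H_{\{j\}}$. Let $v$ be a $J$-witness. When the entries $\delta_i$ of $v$ are expanded, some term of $f(v)$ is nonzero, and this term is $\pm f(w(T))$ for a tableau $T$. Let $A_i$ consist of the boxes whose labels $a$ in $T$ satisfy $v_a = \delta_i$. Then $A_i$ lies in columns $j_i$ and $j_{i+1}$, and $v = w(T,A)$. The left side of \eqref{eq-garnir} therefore equals $\ord_J f$. Thus $g_{T,A}$ is a generalized Garnir element, and $\langle \widehat f, g_{T,A} \rangle \neq 0$ by \eqref{eq-pairing}.
\end{proof}

\begin{ex}
Let $D$ be the Young diagram of $(2,1)$, and let $\delta = \eps_1 - \eps_2$. The space $M^D$ has dimension three, and $Q^D$ is cut out by the condition $\ord_{\{1,2\}} f \geq 1$, which reads
\[0 = -f(\delta, \delta, \delta) = f(\eps_1, \eps_1, \eps_2) + f(\eps_1, \eps_2, \eps_1) + f(\eps_2, \eps_1, \eps_1).\]
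This is dual to the three-term Garnir relation in $S^{(2,1)}$.
\end{ex}

\section{Branching}

In this section, $D$ is nonempty and $B = \{b_1, \dots, b_k\}$ is a special transversal. The boxes of $B$ lie in distinct rows and columns, and permuting rows or columns affects none of the statements to be proved. We may therefore assume that $b_p = (p,p)$, so that
\begin{equation} \label{eq-triangular}
(p,q) \notin D \qquad \text{for } 1 \leq p < q \leq k.
\end{equation}

\subsection{A filtration}

For $0 \leq p \leq k$, let
\[P_p = \{f \in P^D \mid \partial_q f = 0 \text{ for } p < q \leq k\},\]
and define $Q_p \subset Q^D$ in the same way. Then $P_k = P^D$, and $P_{p-1}$ is the kernel of $\partial_p$ on $P_p$; likewise for $Q$. Since each $\partial_p$ commutes with $\Sym_{n-1}$, complete reducibility gives
\begin{equation} \label{eq-filtration}
\Res^{\Sym_n}_{\Sym_{n-1}} P^D \cong P_0 \oplus \bigoplus_{p=1}^k \partial_p P_p, \qquad \dim Q^D = \dim Q_0 + \sum_{p=1}^k \dim \partial_p Q_p.
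\end{equation}

The effect of $\partial_j$ on a product of minors is easy to read off. If $T$ is a tableau of shape $D$ with the label $n$ in row $r$, then
\begin{equation} \label{eq-expand}
\partial_j \Delta_T = \begin{cases} \pm \Delta_{T'} & \text{if } j \in D_r, \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
where $T'$ has shape $D \setminus \{(r,j)\}$ and, apart from $n$, the same labels in each row as $T$. This holds for every diagram.

\begin{prop} \label{prop-lower}
We have $\dim P^D \geq \sum_p \dim P^{D \setminus \{b_p\}}$, and the following are equivalent:
\begin{enumerate}[(a)]
\item $B$ is a branching set;
\item $\dim P^D = \sum_p \dim P^{D \setminus \{b_p\}}$;
\item $P_0 = 0$, and $\partial_p P_p = P^{D \setminus \{b_p\}}$ for $1 \leq p \leq k$.
\end{enumerate}
\end{prop}
\begin{proof}
Extend a tableau $T'$ of shape $D \setminus \{b_p\}$ to a tableau $T$ by placing $n$ in $b_p$. By \eqref{eq-triangular} and \eqref{eq-expand}, $\Delta_T \in P_p$ and $\partial_p \Delta_T = \pm \Delta_{T'}$. Hence $\partial_p P_p \supseteq P^{D \setminus \{b_p\}}$. All the assertions now follow from \eqref{eq-filtration} and Proposition~\ref{prop-dual}.
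\end{proof}

\subsection{Maximal rectangles}

We first show that the hitting condition is necessary.

\begin{prop} \label{prop-necessary}
Every branching set is an exact hitting set.
\end{prop}
\begin{proof}
Let $B$ be a branching set, so that Proposition~\ref{prop-lower}(c) holds, and let $I \times J$ be a maximal rectangle. By maximality, $I$ is the set of all rows containing $J$, and $J = \bigcap_{i \in I} D_i$. Fix $r \in I$. For each other $i \in I$ in turn, replace rows $r$ and $i$ by their intersection and their union, respectively. The resulting diagram $D'$ has $D'_r = J$ and $c_{D'}(J) = |I|$, and $P^{D'} \subset P^D$ by Proposition~\ref{prop-union}.

Let $T$ be a tableau of shape $D'$ with $n$ in row $r$. Then $f = \Delta_T$ is a nonzero element of $P^D$, and $\partial_j f = 0$ for $j \notin J$ by \eqref{eq-expand}. Since $P_0 = 0$, the set $J \cap [k]$ is nonempty; let $p$ be its largest element. Then $f \in P_p$, so $\partial_p f \in P^{D \setminus \{b_p\}}$. Also $\partial_p f = \pm \Delta_{T'}$ with $T'$ of shape $D' \setminus \{(r,p)\}$. Applying Proposition~\ref{prop-order} to both shapes, we get
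\[c_{D \setminus \{b_p\}}(J) \leq \ord_J \partial_p f = c_{D' \setminus \{(r,p)\}}(J) = |I| - 1.\]
Thus deleting $b_p$ reduces the number of rows containing $J$. It follows that $p \in I$, and so $b_p \in I \times J$.
\end{proof}

In the other direction, the hitting condition bounds $Q^D$ from above.

\begin{prop} \label{prop-upper}
If $B$ is an exact hitting set, then $\dim Q^D \leq \sum_p \dim Q^{D \setminus \{b_p\}}$.
\end{prop}
\begin{proof}
By \eqref{eq-filtration}, it suffices to show that $Q_0 = 0$ and $\partial_p Q_p \subset Q^{D \setminus \{b_p\}}$.

Suppose $c_D(J) > 0$, and let $I$ be the set of rows containing $J$. Extend $I \times J$ to a maximal rectangle, and let $b_q$ be the box of $B$ in it; we write $q = q(J)$. Then $J \subset D_q$, and every row in $I$ contains $q$, so $c_D(J \cup \{q\}) = c_D(J)$. By Proposition~\ref{prop-partial}(c), every $f \in Q^D$ satisfies
\begin{equation} \label{eq-key}
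\partial_{q(J)} f = 0 \quad \Longrightarrow \quad \ord_J \partial_j f \geq c_D(J) \text{ for all } j \in J.
\end{equation}

Let $f \in Q_0$, and let $j$ be a nonempty column. Taking $J = \{j\}$ in \eqref{eq-key} gives $\ord_{\{j\}} \partial_j f \geq c_j$. But if $\partial_j f$ were nonzero, it would be nonzero on a sequence of standard basis vectors with only $c_j - 1$ entries equal to $\eps_j$. Hence $\partial_j f = 0$ for all $j$, and $f = 0$.

Now let $f \in Q_p$ with $p \geq 1$. We must check that $\ord_J \partial_p f \geq c_{D \setminus \{b_p\}}(J)$ for each $J$. This is trivial if $c_D(J) = 0$, and it follows from Proposition~\ref{prop-partial}(a) if $p \notin J$. Otherwise put $q = q(J)$. Since $p \in J \subset D_q$, we have $q \geq p$ by \eqref{eq-triangular}.
\begin{itemize}
\item If $q = p$, then row $p$ contains $J$. So $c_{D \setminus \{b_p\}}(J) = c_D(J) - 1$, and Proposition~\ref{prop-partial}(a) applies.
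\item If $q > p$, then $\partial_q f = 0$, and \eqref{eq-key} applies. \qedhere
\end{itemize}
\end{proof}

\begin{ex}
Let $B$ consist of the shaded boxes in
\[D = \ydiagram{1,1+1,3}*[*(lightgray)]{1,1+1,2+1}\,.\]
Take $p = 2$ and $J = \{1,2\}$, so that $q(J) = 3$, and put $\delta = \eps_1 - \eps_2$. For $f \in Q_2$, one of the conditions needed for $\partial_2 f \in Q^{D \setminus \{b_2\}}$ is $f(\delta, \delta, \delta, \eps_3, \eps_2) = 0$. The argument above verifies it as follows:
\[f(\delta, \delta, \delta, \eps_3, \eps_2) = f(\delta, \delta, \delta, \eps_3 - \eps_1, \eps_2) = f(\delta, \delta, \delta, \eps_3 - \eps_1, \eps_2 - \eps_3) = 0.\]
The first step uses $f \in M^D$, the second uses $\partial_3 f = 0$, and the third uses $\ord_{\{1,2,3\}} f \geq 1$. This line corresponds to the straightening step carried out for an equivalent diagram in \cite[Example~4.6]{Liu}.
\end{ex}

\subsection{Complete branching}

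Comparing the two bounds gives the theorem.

\begin{thm}[{Liu \cite[Theorem~4.5]{Liu}}] \label{thm-main}
Let $B$ be a special transversal of a nonempty diagram $D$.
\begin{enumerate}[(a)]
\item For $D$ to branch completely with respect to $B$, it is necessary and sufficient that $B$ be an exact hitting set and that $D \setminus \{b\}$ branch completely for every $b \in B$.
\item If $D$ branches completely, then the one-column and generalized Garnir relations generate all relations in $S^D$.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in (a) follows from Proposition~\ref{prop-necessary}. We prove by induction on $n$ that if $B$ is an exact hitting set and every $D \setminus \{b\}$ with $b \in B$ branches completely, then $B$ is a branching set and $P^D = Q^D$. This gives sufficiency in (a). It also gives (b) by Proposition~\ref{prop-garnir}, because every nonempty completely branching diagram satisfies these hypotheses for some $B$, again by Proposition~\ref{prop-necessary}.

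For the same reason, the inductive hypothesis shows that $P^{D \setminus \{b\}} = Q^{D \setminus \{b\}}$ for all $b \in B$. (When $n = 1$, both spaces are $\CC$.) By Propositions~\ref{prop-lower}, \ref{prop-order}, and \ref{prop-upper},
\[\sum_{b \in B} \dim P^{D \setminus \{b\}} \leq \dim P^D \leq \dim Q^D \leq \sum_{b \in B} \dim Q^{D \setminus \{b\}}.\]
The two ends are equal, so equality holds throughout. Hence $P^D = Q^D$, and $B$ is a branching set by Proposition~\ref{prop-lower}.
\end{proof}

\begin{rmk}
The last step uses complete branching of $D \setminus \{b\}$ only through the equality $P^{D \setminus \{b\}} = Q^{D \setminus \{b\}}$. We therefore also recover the refinement noted after the theorem in \cite{Liu}: a special transversal that is an exact hitting set is a branching set whenever $G^{D \setminus \{b\}} = K^{D \setminus \{b\}}$ for all $b \in B$.
\end{rmk}

\subsection{Relation to previous results} \label{sec-previous}

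Three ideas above come from the original proof. Proposition~\ref{prop-lower} is a transposed form of the filtration in \cite[Proposition~3.2]{Liu}, which has precursors in \cite{Kraskiewicz, LiuForest}. Enlarging $J$ by the column of $b_{q(J)}$ is how the hitting condition is used in the proof of \cite[Theorem~4.5]{Liu}. Merging lines of the diagram until one of them is a side of the given rectangle is the first step of \cite[Proposition~4.1]{Liu}.

What is new is the description of the relations by the orders $\ord_J$, after which the sets $A_1, \dots, A_m$ play no further role. Proposition~\ref{prop-partial}, whose main step is the substitution of $\eps_j - \eps_q$ for $\eps_j$, replaces the rearrangement of Garnir terms in \cite[Proposition~3.9]{Liu}, the spanning argument of \cite[Proposition~4.3]{Liu}, and the lifting of relations in the main proof. For necessity, one order computation replaces the row-merging results of \cite[Proposition~3.16]{Liu} and the construction of an annihilating element from them.

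\section{Concluding Remarks}

The argument depends very little on the ground field. Define $S^D$ over any field by the same formula, and in $g_{T,A}$ sum only over left coset representatives for $\Stab_A \cap C_D$ in $\Stab_A$. The constant in \eqref{eq-pairing} then becomes $\pm 1$, and the only remaining use of characteristic zero is to split the filtration in \eqref{eq-filtration}. Suppose $D$ branches completely with respect to $B$, which by Theorem~\ref{thm-main} is a purely combinatorial condition. The same induction then shows that, over every field, the restriction of $S^D$ has a filtration with quotients $S^{D \setminus \{b\}}$ for $b \in B$, and that the one-column relations and these reduced Garnir relations present $S^D$. In particular, $\dim S^D$ does not depend on the field.

Liu \cite[\S5]{Liu} asks which Specht modules are presented by the generalized Garnir relations. By Proposition~\ref{prop-garnir}, this is the question of when $P^D = Q^D$, that is, when the products of minors $\Delta_T$ span all forms in $M^D$ that vanish at least to the orders they do. We do not know the answer in general.

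\end{document}
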